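\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The sharp pointwise inequality for a biharmonic equation]{The sharp pointwise inequality for a biharmonic equation with negative exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng\^o, Nguyen, and Phan proved inequalities of the form
\[
\Delta u\ge \alpha u^{-1}|\nabla u|^2+\beta u^{-\frac{q-1}2}
\]
for positive solutions of $\Delta^2u=-u^{-q}$ in $\R^n$, $n\ge3$, under a growth condition. We show that this condition always holds, and we determine the best constants. Let $\beta_*$ be the Laplacian at the origin of the minimal radial solution with value $1$ there. If $q\ge11$, or $n=3$ and $q\ge7$, or $q\ge3+C_0/n$ with an absolute constant $C_0$, then the inequality holds for all solutions exactly when $\alpha\le1/2$ and $\beta\le\beta_*$. This description is false for $q\le3-C_0/n$. For every $q>1$ we find the exact range of each constant separately. In particular, $\alpha=1/2$ is compatible with some $\beta>0$ if and only if $q\ge3/2$.
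\end{abstract}

\maketitle

\section{Introduction}

Pointwise inequalities of Modica type allow one to control the lower derivatives of an entire solution of a fourth-order equation by its Laplacian. For the H\'enon equation $\Delta^2u=|x|^au^p$, such an inequality with a gradient term was found by Fazly, Wei, and Xu \cite{FWX15}. This paper concerns the equation
\begin{equation}\label{eq}
\Delta^2u=-u^{-q}\quad\text{in }\R^n,\qquad n\ge3,\quad q>1,
\end{equation}
which for $(n,q)=(3,7)$ is a constant $Q$-curvature equation; see \cite{CX09}. By a \emph{solution} we always mean a positive $C^4$-solution. Such solutions are smooth.

Guo and Wei \cite[Proposition 2.5]{GW14} proved that every solution satisfies
\begin{equation}\label{GW}
\Delta u\ge\sqrt{2/(q-1)}\;u^{-\frac{q-1}2}.
\end{equation}
Ng\^o, Nguyen, and Phan \cite[Theorem 1.1]{NNP18} then obtained
\begin{equation}\label{ineq}
\Delta u\ge\alpha\frac{|\nabla u|^2}u+\beta u^{-\frac{q-1}2}\quad\text{in }\R^n
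\end{equation}
for positive constants such that
\[
\alpha\le\frac12,\qquad \beta\le\sqrt{\frac2{q-1-4\alpha/n}},\qquad q\ge3\alpha+\sqrt{9\alpha^2+(1-2\alpha)(1+16\alpha/n)}.
\]
They assumed a growth condition, which is satisfied if $u=O(|x|^2)$, and asked whether it is needed. For $\alpha=1/2$ their result requires $q\ge3$.

According to \cite[Section 1]{NN26}, a weaker inequality without the growth condition was later obtained in the work cited there as [CCR23], which we know only through that account. The paper \cite{NN26} treats positive exponents and proves that the gradient coefficient of \cite{FWX15} is sharp. It also announces an improvement of \eqref{ineq} in $\R^3$, without stating it. For positive biharmonic functions, the sharp bound $|\nabla u|^2\le2u\Delta u$ is proved in \cite{JLW26}, even on manifolds with nonnegative Ricci curvature.

We call a pair $(\alpha,\beta)\in[0,\infty)^2$ \emph{admissible} if \eqref{ineq} holds for every solution of \eqref{eq}. Our aim is to find these pairs. Let $U_b$ be the local radial solution with $U_b(0)=1$ and $\Delta U_b(0)=b$. McKenna and Reichel \cite{MR03} showed that there is a number $\beta_*=\beta_*(n,q)>0$ such that $U_b$ is positive and entire if and only if $b\ge\beta_*$. The function $U=U_{\beta_*}$ is the \emph{minimal solution}. Our main result is the following.

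\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Assume that
\[
{\rm(a)}\ n=3,\ q\ge7,\qquad\text{or}\qquad{\rm(b)}\ n\ge4,\ q\ge11,\qquad\text{or}\qquad{\rm(c)}\ q\ge3+C_0/n.
\]
Then every solution of \eqref{eq} satisfies
\begin{equation}\label{sharp}
\Delta u\ge\frac12\frac{|\nabla u|^2}u+\beta_*u^{-\frac{q-1}2}\quad\text{in }\R^n,
\end{equation}
and the set of admissible pairs is exactly $[0,1/2]\times[0,\beta_*]$. On the other hand, if $1<q\le3-C_0/n$, then \eqref{sharp} fails for some solution.
\end{theorem}

Equality holds in \eqref{sharp} for $U$ at the origin. The proof shows that in cases (a)--(c) the constant $\beta_*$ is strictly larger than that of \cite{NNP18}. For $(n,q)=(3,7)$ we have $U=(1+|x|^2/\sqrt{15})^{1/2}$ by \cite{MR03}. Hence the optimal inequality in the geometric case is
\[
\Delta u\ge\frac12\frac{|\nabla u|^2}u+\sqrt{\frac35}\,u^{-3},
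\]
where \cite{NNP18} has $\sqrt{3/8}$. Our second result covers all exponents.

\begin{theorem}\label{all}
Let $n\ge3$ and $q>1$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq} satisfies $u(x)=O(|x|^2)$ as $|x|\to\infty$.
\item[(ii)] The pair $(\alpha,0)$ is admissible if and only if $\alpha\le1/2$. There is $\beta>0$ such that $(\alpha,\beta)$ is admissible if and only if either $\alpha<1/2$, or $\alpha=1/2$ and $q\ge3/2$. For $q\ge3/2$, every solution satisfies
\begin{equation}\label{threehalves}
\Delta u\ge\frac12\frac{|\nabla u|^2}u+\sqrt{\frac n{2(n-1)(n-2)(q-1)}}\;u^{-\frac{q-1}2}.
\end{equation}
\item[(iii)] There is $\alpha>0$ such that $(\alpha,\beta)$ is admissible if and only if $\beta\le\beta_*$.
\end{enumerate}
\end{theorem}

By (i), the theorem of \cite{NNP18} holds for all solutions with the same constants. By (ii), the condition $q\ge3$ for the endpoint $\alpha=1/2$ can be replaced by $q\ge3/2$, at the cost of a smaller $\beta$, and cannot be weakened further.

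Theorem \ref{main} locates the threshold for \eqref{sharp} at $3+O(1/n)$. We expect that \eqref{sharp} holds for all $q\ge3$ in every dimension, but we have not proved this. We have not computed $C_0$, and outside (a)--(c) we do not determine the whole admissible set.

The proof of Theorem \ref{main} has two parts. The maximum principle of \cite{NNP18}, which we extend to nonlinear auxiliary functions, reduces \eqref{sharp} to points where the normalized gradient is small. At those points we use a nonlocal argument. We integrate \eqref{eq} against a positive test function built from the linearization at $U$, and this is what produces the constant $\beta_*$.

In Section \ref{s2} we prove Theorem \ref{all}(i)--(ii). Sections \ref{s3} and \ref{s4} contain the maximum principle and the properties of $U$. Section \ref{s5} treats points with small gradient and proves Theorem \ref{all}(iii). Theorem \ref{main} is proved in Section \ref{s6}.

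\section{Growth and the gradient term: Proof of Theorem \ref{all}(i)--(ii)}\label{s2}

Throughout the paper we write
\[
p=\frac{q-1}2,\quad A=\frac{|\nabla u|^2}u,\quad B=u^{-p},\quad t=\frac AB,\quad W=\Delta u-\frac A2.
\]
The change $u\mapsto\lambda^{-1}u(x_0+\lambda^{(q+1)/4}\,\cdot)$ preserves \eqref{eq} and the quantities $t$ and $\Delta u/B$. So it suffices to prove \eqref{ineq} at the origin when $u(0)=1$. We denote by $G=c_n|x|^{2-n}$ the fundamental solution of $-\Delta$.

\begin{lemma}\label{parab}
Let $u$ be a solution with $u(0)=1$. Put $P=\nabla u(0)$ and $N=\int Gu^{-q}$. Then $0<N\le2W(0)$, and there is a positive definite matrix $S$ with $\tr S\le(n-1)W(0)$ such that
\begin{equation}\label{upper}
u(x)\le\Big(1+\frac12P\cdot x\Big)^2+\frac12\langle Sx,x\rangle\quad\text{in }\R^n.
\end{equation}
Moreover, the spherical means of $u$ equal $\ell r^2/(2n)+o(r^2)$ for some $\ell\ge0$.
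\end{lemma}

\begin{proof}
The spherical means of $\Delta u$ about any point are strictly decreasing. If they became negative, those of $u$ would tend to $-\infty$. Hence $\Delta u>0$, as is known from \cite{LY16}. The Riesz representation gives $\Delta u=\ell+G*u^{-q}$ with a constant $\ell\ge0$. This implies the last assertion.

Let $\Phi$ be a radial function whose derivative with respect to $|x|^2$ is $G/4$. Then $\Delta\Phi=G$. Since $\Phi$ is concave in the variable $|x|^2$,
\begin{equation}\label{kernel}
k(x,y):=\Phi(x-y)-\Phi(y)+x\cdot\nabla\Phi(y)\le\tfrac14G(y)|x|^2.
\end{equation}
Also $|k(x,y)|\le C|x|^2G(y)$ for $|y|\ge2|x|$. Thus $u_0=\int k(\cdot,y)u^{-q}(y)\,dy$ is well defined and satisfies
\[
\Delta u_0=G*u^{-q},\qquad u_0(0)=0,\qquad\nabla u_0(0)=0,\qquad u_0\le\tfrac14N|x|^2.
\]
The function $u-u_0$ has Laplacian $\ell$ and is bounded below by $-N|x|^2/4$. By Liouville's theorem,
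\[
u-u_0=1+P\cdot x+\tfrac12\langle S_0x,x\rangle,\qquad\tr S_0=\ell.
\]
For fixed $x,y$ we have $R^{-2}k(Rx,y)\to0$ as $R\to\infty$. By \eqref{kernel} and Fatou's lemma, $\limsup R^{-2}u_0(Rx)\le0$. As $u>0$, it follows that $S_0\ge0$.

Now \eqref{upper} holds with $S=S_0+\frac N2I-\frac12P\otimes P$. Its right-hand side is positive on every line through the origin. The discriminant on each such line is therefore negative, which means $S>0$. Testing $S$ in the direction of $P$ gives $\frac12|P|^2\le\ell+\frac N2$. Hence $W(0)=\ell+N-\frac12|P|^2\ge N/2$, and
\[
\tr S=W(0)+\tfrac{n-2}2N\le(n-1)W(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}{\rm(i)--(ii)}]
Lemma \ref{parab} gives (i) and shows that
\begin{equation}\label{Wpos}
W>0\quad\text{in }\R^n.
\end{equation}
Convex combinations of \eqref{Wpos} and \eqref{GW} give an admissible pair with $\beta>0$ for each $\alpha<1/2$.

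\medskip\noindent\textbf{Step 1}. \textit{Proof of \eqref{threehalves}.} Let $u(0)=1$. For a unit vector $e$, put $a=\frac12P\cdot e$ and $\sigma=\frac12\langle Se,e\rangle$. By \eqref{upper} and the substitution $s=1/r$,
\[
\int_0^\infty r\big(u^{-q}(re)+u^{-q}(-re)\big)\,dr\ge\int_\R\frac{|s|^{2q-3}\,ds}{((s+a)^2+\sigma)^q}.
\]
For $q\ge3/2$ the numerator is nondecreasing in $|s|$. By rearrangement, the last integral is smallest for $a=0$, when it equals $1/((q-1)\sigma)$. We average over $e$ and use Jensen's inequality to get
\[
2W(0)\ge N\ge\frac n{(n-2)(q-1)\tr S}\ge\frac n{(n-1)(n-2)(q-1)W(0)}.
\]
This is \eqref{threehalves}.

\medskip\noindent\textbf{Step 2}. \textit{Optimality.} Solutions in $\R^3$ extend trivially to $\R^n$, so we take $n=3$. We use a quantitative variant of the fixed point construction of Hyder and Wei \cite{HW19}. For $0<\varepsilon<1$, let $Q=1+x_1^2+\varepsilon(x_2^2+x_3^2)$. Integrating first in $y_1$, we find
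\[
(G*Q^{-q})(x)\le C\int_{\R^2}\frac{(1+\varepsilon|y'|^2)^{1/2-q}}{|x'-y'|}\,dy'\le C_1\varepsilon^{-1/2}.
\]
The convex functions $E$ with $0\le E\le C_1\varepsilon|x|^2$ form a convex set, which is compact for locally uniform convergence. Since $\Phi=|x|/(8\pi)$ is convex, $k(\cdot,y)$ is convex and nonnegative. By \eqref{kernel} and dominated convergence,
\[
E\mapsto\varepsilon^{3/2}\int k(\cdot,y)(Q+E)^{-q}(y)\,dy
\]
is a continuous self-map of this set. Schauder's theorem gives a fixed point $E$. It satisfies $0\le\Delta E\le C_1\varepsilon$ and, by convexity, $|\nabla E|\le C\varepsilon|x|$.

With $\lambda=\varepsilon^{-3/(2(q+1))}$, the function $u=\lambda(Q+E)$ solves \eqref{eq}. At $x=(\varepsilon^{-1/2},0,0)$ we have
\[
u=\lambda\varepsilon^{-1}(1+O(\varepsilon)),\qquad A=\lambda(4+O(\varepsilon)),\qquad\Delta u=\lambda(2+O(\varepsilon)).
\]
Letting $\varepsilon\to0$ shows that every admissible pair has $\alpha\le1/2$. At the same point,
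\[
W/B\le C\lambda^{p+1}\varepsilon^{1-p}=C\varepsilon^{(3-2q)/4}.
\]
So no pair $(1/2,\beta)$ with $\beta>0$ is admissible when $q<3/2$.
\end{proof}

\section{A differential identity and a maximum principle}\label{s3}

For linear $\phi$, the next lemma is the computation behind \cite[Lemma 2.1]{NNP18}. We put
\begin{equation}\label{J}
\alpha_\infty=\frac{p(p+1)}{3p+1}=\frac12+\frac{q(q-3)}{2(3q-1)},\qquad J(\alpha)=(3p+1)(\alpha_\infty-\alpha).
\end{equation}

\begin{lemma}\label{identity}
Let $u$ be a solution, let $\phi\in C^2[0,\infty)$, and set $w=B\phi(t)-\Delta u$. At a given point, write
\[
\alpha=\phi'(t),\qquad b=\phi(t)-t\phi'(t),\qquad K=\frac1B\Big(\nabla^2u-\frac{\nabla u\otimes\nabla u}{2u}\Big),
\]
and let $e$ be a unit vector with $\nabla u=|\nabla u|e$. Then $\tr K=b+(\alpha-\frac12)t-w/B$, and
\begin{equation}\label{key}
u\Delta w+2\alpha\nabla u\cdot\nabla w=(\alpha A+pbB)w+B^2\mathcal E,
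\end{equation}
where
\[
\begin{split}
\mathcal E={}&1-pb^2+J(\alpha)bt-\alpha(\alpha-\tfrac12)t^2+2\alpha\|K\|^2\\
&+2\alpha(2\alpha-1)t\langle Ke,e\rangle+t\phi''(t)|2Ke+pte|^2.
\end{split}
\]
\end{lemma}

\begin{proof}
We have $W=B\tr K$, and direct differentiation gives
\begin{align*}
u\nabla A&=2BK\nabla u,&u\Delta A&=2B^2\|K\|^2+2\nabla u\cdot\nabla W-AW,\\
u\nabla B&=-pB\nabla u,&u\Delta B&=-pBW+p(p+\tfrac12)AB.
\end{align*}
In particular, $u\nabla t=(2K+ptI)\nabla u$. Since $B\phi(A/B)$ is homogeneous of degree one in $(A,B)$, equation \eqref{eq} yields
\[
u\Delta w=B^2+\alpha u\Delta A+bu\Delta B+uB\phi''|\nabla t|^2.
\]
It remains to substitute $W=(\alpha-\frac12)A+bB-w$ and $\nabla W=(\alpha-\frac12)\nabla A+b\nabla B-\nabla w$.
\end{proof}

The following is a version of the cut-off argument of \cite{NNP18}.

\begin{lemma}\label{mp}
Let $w\in C^2(\R^n)$. Suppose that, for some constants $c,C>0$, we have $w\le CB$ in $\R^n$ and
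\[
u\Delta w\ge-C|\nabla u||\nabla w|+c(A+B)w\quad\text{in }\{w>0\}.
\]
Then $w\le0$.
\end{lemma}

\begin{proof}
Suppose that $w(x_0)>0$. For large $R$, take a cut-off function $0\le\eta\le1$ supported in $B_R$, with $\eta(x_0)=1$ and $|\Delta\eta|+\eta^{-1}|\nabla\eta|^2\le CR^{-2}$. At a maximum point of $\eta w$,
\[
\nabla w=-w\nabla\eta/\eta,\qquad\Delta w\le Cw/(R^2\eta).
\]
After absorbing the gradient term into $cAw$ by Young's inequality, we obtain $\eta B\le Cu/R^2$ at this point. Also $w(x_0)\le\eta w\le C\eta B$ there. Hence $u^p\le C$ and $u\ge R^2/C$, with $C$ independent of $R$. This is impossible for large $R$.
\end{proof}

\section{The minimal radial solution}\label{s4}

From now on we write $r=|x|$ and
\[
v=\Delta U,\qquad h=\frac{U'}r,\qquad V=qU^{-q-1},\qquad\rho^2=\frac{2n}{(p+1)\beta_*}.
\]
We define $\alpha_*$ by
\begin{equation}\label{alphastar}
\beta_*^{-2}=p-2\alpha_*/n.
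\end{equation}
The first lemma rests on the radial comparison principle of \cite{MR03}. Its last assertion is known, and we include the short proof.

\begin{lemma}\label{radial}
If $Y>0$ is an entire radial function with $\Delta^2Y\le-Y^{-q}$ and $Y(0)=1$, then $\Delta Y(0)\ge\beta_*$. Every solution satisfies $\Delta u\ge\beta_*u^{-p}$. Finally, $v(r)\to0$ as $r\to\infty$, and
\begin{equation}\label{mass}
(n-2)\beta_*=\int_0^\infty rU^{-q}\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Let $b>\Delta Y(0)$. As long as $U_b\ge Y$, we have $\Delta^2(U_b-Y)\ge0$, and hence $\Delta(U_b-Y)>0$. So $U_b$ stays above $Y$ and is entire, which gives $b\ge\beta_*$. By Jensen's inequality this applies to the spherical mean of any solution with $u(0)=1$. The second assertion follows by scaling.

For every $b$,
\[
\Delta U_b(r)=b-\frac1{n-2}\int_0^rs\big(1-(s/r)^{n-2}\big)U_b^{-q}\,ds.
\]
Suppose that $v(\infty)=2\ell>0$. Choose $R$ with $\frac1{n-2}\int_R^\infty s(\ell s^2/2n)^{-q}\,ds<\ell/2$. Then choose $b<\beta_*$ so close to $\beta_*$ that $b-\frac1{n-2}\int_0^RsU_b^{-q}\,ds>3\ell/2$. As long as $\Delta U_b\ge\ell$, we have $U_b\ge\ell r^2/2n$, and the formula above gives $\Delta U_b>\ell$. Thus $U_b$ is entire, a contradiction. Hence $v(\infty)=0$, which also gives \eqref{mass}.
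\end{proof}

Since $U$ is increasing and $h(r)=\int_0^1s^{n-1}v(rs)\,ds$, we have
\begin{equation}\label{mono}
v'\le-\frac rnU^{-q},\qquad h'\le-\frac{rU^{-q}}{n(n+2)},\qquad U''\le\frac vn\le h\le\frac{\beta_*}n.
\end{equation}
In particular, $U$ is a concave function of $r^2$.

\begin{lemma}\label{Vbounds}
We have
\[
U^{p+1}\ge1+\frac{r^2}{\rho^2},\qquad\frac{|V'|}V\le D:=(q+1)\sqrt{\frac{\beta_*}{2n}},\qquad r^4|V'|\le1.3\,q\rho^3.
\]
\end{lemma}

\begin{proof}
The first bound follows by integrating $U'\ge rv/n\ge\beta_*rU^{-p}/n$. By concavity in $r^2$,
\[
U\ge1+\tfrac12rU'\ge1+\frac n{2\beta_*}U'^2\ge\sqrt{2n/\beta_*}\;U',
\]
which gives the second. Next, $\log V$ is convex in $r^2$. Hence
\[
V\big(\sqrt{3/5}\,r\big)\ge V(r)\exp\Big(\frac{r|V'(r)|}{5V(r)}\Big)\ge\frac e5\,r|V'(r)|.
\]
The first bound gives $V\le q(1+r^2/\rho^2)^{-2}$. Since $s^{3/2}(1+s)^{-2}\le3^{3/2}/16$, we obtain $r^4|V'|\le5^{5/2}(16e)^{-1}q\rho^3\le1.3\,q\rho^3$.
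\end{proof}

\begin{lemma}\label{alpha}
\begin{enumerate}
\item[(i)] If $n=3$, then $\alpha_*\ge3p/5$.
\item[(ii)] If $n\ge4$ and $q\ge3$, then $\alpha_*\ge p/3$.
\item[(iii)] There are absolute constants $C,n_0$ such that $\alpha_*\le\alpha_\infty+C/n$ whenever $3/2\le q\le11$ and $n\ge n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $z=1-U^{-2p}$ and $\epsilon=3/(5p\beta_*^2)$. Multiplying the second inequality of \eqref{mono} by $h$ and integrating gives $h^2\le\beta_*^2(1-\epsilon z)/9$. In particular $\epsilon\le1$. By \eqref{mass},
\[
\beta_*=\frac1{2p}\int_0^1\frac{dz}h\ge\frac3{p\beta_*(1+\sqrt{1-\epsilon})}.
\]
Thus $1+\sqrt{1-\epsilon}\ge5\epsilon$, so $\epsilon\le9/25$. This says that $p\beta_*^2\ge5/3$, which is (i).

\medskip
(ii) We apply Lemma \ref{identity} to $U$ with
\[
\phi(t)=\sqrt{b_0^2+\tfrac23pb_0t},\qquad b_0^{-2}=p-\frac{2p}{3n}.
\]
It suffices to show that $w\le0$, because at the origin this gives $\beta_*\ge b_0$. By \eqref{Wpos}, $A$ is bounded, so $B\phi(t)\to0$ at infinity. Hence, if $w$ is positive somewhere, it has a positive maximum.

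At a maximum point, set $z=b_0/\phi\in(0,1]$ and $\zeta=(1-z^2)/2$. Then
\[
\alpha=pz/3,\qquad\alpha t=\zeta\phi,\qquad b=(1-\zeta)\phi,\qquad t\phi''=-\alpha\zeta.
\]
Write $w=\omega B\phi$ and $U''=\lambda B\phi$. Then $0<\omega<1$, and by \eqref{mono} we have $\lambda=(1-\omega)/n-\epsilon$ with $\epsilon\ge0$. Moreover,
\[
H:=\frac{\|\nabla^2U\|^2}{(B\phi)^2}\ge\frac{(1-\omega)^2}n+\epsilon^2,\qquad\lambda^2\le\frac{(1-\omega)^2}{n^2}+\epsilon^2.
\]
Put $\sigma=\alpha-1-(p-1)\zeta$. Substituting $K=B^{-1}\nabla^2U-\frac t2e\otimes e$ gives $\mathcal E/\phi^2=E_1+E_2$, where
\begin{align*}
E_1&=-p\zeta^2+\zeta(1-\zeta)\Big(\frac{3(p+1)}z-3p-1\Big)+\Big(\frac2\alpha-3\Big)\zeta^2-\frac{(p-1)^2\zeta^3}\alpha,\\
E_2&=2\alpha H-4\alpha\zeta\lambda^2+4\zeta\sigma\lambda-2\alpha z/n.
\end{align*}
By squaring, one checks that $1-\zeta\ge z$ and $1-\zeta-\zeta^2\ge(1-\zeta^2/2)z$. Using also $(p-1)^2/\alpha\le3p/z$, we get
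\[
E_1\ge p\zeta\Big(\frac{3(1-\zeta-\zeta^2)}z-3+2\zeta\Big)+\zeta\Big(\frac{3(1-\zeta)}z-1-2\zeta\Big)\ge\frac54p\zeta^2+2\zeta(1-\zeta).
\]
Since $1-2\zeta/n\ge z$ and $n\ge4$, we also have
\[
E_2\ge2\alpha z^2\epsilon^2-4\zeta\sigma\epsilon+\tfrac4n\zeta\sigma(1-\omega)-\alpha\omega.
\]
If $\sigma\le0$, then $E_2\ge\zeta\sigma-\alpha\omega\ge-p\zeta^2-\zeta(1-\zeta)-\alpha\omega$. If $\sigma>0$, then $\sigma\le p(z/3-\zeta)\le\alpha z$, and minimizing in $\epsilon$ gives $E_2\ge-2\alpha\zeta^2-\alpha\omega$. In both cases $E_1+E_2\ge-p\omega/3$. The right-hand side of \eqref{key} is therefore at least
\[
(B\phi)^2\big(\zeta+p(1-\zeta)-p/3\big)\omega>0,
\]
which is impossible at a maximum.

\medskip
(iii) Let $m=1/(p+1)$, so that $qm=2-m$. With $T=1+r^2$, set
\[
Y=T^m\Big(1+\frac cn\frac{\log T}T\Big),\qquad c=-\frac{4m(1-m)(2-m)}{3-2m}.
\]
For large $n$ this function is positive. On radial functions,
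\[
\Delta^2=4n(n+2)\partial_T^2+16(n+2)r^2\partial_T^3+16r^4\partial_T^4.
\]
Therefore, uniformly in $T\ge1$ and in $3/2\le q\le11$,
\[
\frac{-Y^q\Delta^2Y}{4n(n+2)m(1-m)}=1-\frac{4(2-m)}n\Big(1-\frac1T\Big)+\frac{c(3-2m)}{nm(1-m)T}+O(n^{-2}).
\]
Here the logarithms cancel because $qm=2-m$, and the terms in $1/T$ cancel by the choice of $c$. Also $Y(0)=1$ and $\Delta Y(0)=2(nm+c)$. After a dilation, Lemma \ref{radial} gives
\[
\beta_*^2\le\frac{(\Delta Y(0))^2}{\inf(-Y^q\Delta^2Y)}=\frac1p\Big(1+\frac2{n(3-2m)}+O(n^{-2})\Big).
\]
Since $1/(3-2m)=\alpha_\infty/p$, this is (iii).
\end{proof}

\section{Points with small gradient: Proof of Theorem \ref{all}(iii)}\label{s5}

We construct two singular functions associated with the linearized operator $\Delta^2-V$. Let $\delta$ be the Dirac mass at the origin, and let $\theta=x_1/r$.

\begin{lemma}\label{psi0}
There are a radial function $\psi_0$ and a number $\mu$ such that
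\[
\Delta^2\psi_0=V\psi_0-\mu\delta-\Delta\delta,\qquad0<\psi_0\le G,\qquad\int|x|^2V\psi_0\le2n.
\]
Moreover, $\psi_0/G$ is nonincreasing, and $\Delta\psi_0\ge0$ away from the origin.
\end{lemma}

\begin{proof}
For a finite radial measure $g\ge0$ with compact support and no atom at $0$, put $\mathcal Tg(x)=\int(G(x)-G(y))_+\,dg(y)$. Then $\Delta\mathcal Tg=g-(\int g)\delta$. The ratio $\mathcal Tg/G$ is nonincreasing and at most $\int g$.

Let $R>1$ and let $\sigma_R$ be the surface measure on $\partial B_R$. Solve the Volterra system
\[
g^R=V\psi^R+c_R\sigma_R,\qquad\chi^R=\mathcal Tg^R,\qquad\psi^R=\mathcal T\chi^R
\]
inward from $r=R$, with $\psi^R=\chi^R=0$ outside $B_R$. The solution is nonnegative for $c_R>0$, and by Gronwall's inequality $\psi^R/G$ and $\chi^R/G$ are bounded. Choose $c_R>0$ so that $\int\chi^R=1$. Then $\psi^R\le G$ and
\[
\Delta^2\psi^R=g^R-\mu_R\delta-\Delta\delta,\qquad\mu_R=\int g^R.
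\]
Testing with $|x|^2$ gives $\int|x|^2g^R=2n$. Hence $\mu_R\le q\int_{B_1}G+2n$.

Along a sequence $R\to\infty$ we obtain limits $\psi_0$ and $\mu$ with all the stated properties, except possibly strict positivity. If $\psi_0$ vanished at some radius, it would vanish beyond it. It would then vanish identically by uniqueness for the ordinary differential equation. This contradicts the presence of the term $\Delta\delta$.
\end{proof}

\begin{lemma}\label{psi1}
Let $M=1.3\,q\rho^3/(n^2-1)$. There are a radial function $\varphi$ with $0\le\varphi\le M\psi_0$ and a number $\nu$ such that $\psi_1=\varphi\theta$ satisfies
\[
\Delta^2\psi_1=V\psi_1+V'\psi_0\theta-\nu\,\partial_1\delta.
\]
\end{lemma}

\begin{proof}
Let $\Delta_1=\Delta-(n-1)r^{-2}$ act on radial functions, so that $\Delta(f\theta)=(\Delta_1f)\theta$. By Lemma \ref{psi0}, we have $-r\psi_0'\ge(n-2)\psi_0$. Hence
\[
(V-\Delta_1^2)\psi_0=(n-1)\Big(\frac{2\Delta\psi_0}{r^2}-\frac{4\psi_0'}{r^3}-\frac{3(n-3)\psi_0}{r^4}\Big)\ge\frac{n^2-1}{r^4}\psi_0.
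\]
By Lemma \ref{Vbounds}, the function $\bar\varphi=M\psi_0$ therefore satisfies
\begin{equation}\label{barrier}
(V-\Delta_1^2)\bar\varphi\ge|V'|\psi_0.
\end{equation}

To use this barrier we reduce the order. The function $j=U'>0$ satisfies $\Delta_1j=v'<0$ and $\Delta_1^2j=Vj$. Put $\omega=r^{n-1}j^2$ and
\[
\mathcal AZ=-\omega(Z'/\omega)'-2(v'/j)Z.
\]
The zero-order coefficient of $\mathcal A$ is positive, so $\mathcal A$ obeys the maximum principle. For any $f$, set $Z_f=-\omega(f/j)'$. A direct computation gives
\begin{align}
\mathcal AZ_f&=r^{n-1}\big(j(\Delta_1f)'-j'\Delta_1f+v'f'-v''f\big),\label{wr1}\\
(\mathcal AZ_f)'&=r^{n-1}j(\Delta_1^2-V)f.\label{wr2}
\end{align}

Since $r^4V$ is bounded, interior estimates give $\psi_0^{(i)}=O(r^{2-n-i})$ at infinity for $i\le3$. Lemma \ref{Vbounds} gives $U^{-q}=O(r^{-2})$, so $v'=O(r^{-1})$ and $v''=O(r^{-2})$. Also $j=O(r)$ and $j'=O(1)$. By \eqref{wr1}, $\mathcal AZ_{\bar\varphi}\to0$ at infinity. Now \eqref{barrier} and \eqref{wr2} yield
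\[
\mathcal AZ_{\bar\varphi}\ge F(r):=\int_r^\infty s^{n-1}j|V'|\psi_0\,ds\ge0.
\]
We also have $Z_{\bar\varphi}\ge0$. Indeed, $r^{n-2}v$ is nondecreasing because $v=G*U^{-q}$. This gives $j\le rv/2$, so $r^{n-2}j$ is increasing, while $r^{n-2}\psi_0$ is nonincreasing.

Solve $\mathcal AZ=F$ on $[1/i,i]$ with zero boundary values, and let $i\to\infty$. We obtain a solution on $(0,\infty)$ with $0\le Z\le Z_{\bar\varphi}$. Then $\varphi=j\int_r^\infty Z/\omega$ satisfies $0\le\varphi\le\bar\varphi$. By \eqref{wr2}, it solves $(\Delta_1^2-V)\varphi=V'\psi_0$.

Finally, the distribution $\Delta^2\psi_1-V\psi_1-V'\psi_0\theta$ is supported at the origin. Since $|\psi_1|\le MG$, it has order at most two. It is odd in $x_1$ and even in the other variables, so it is a multiple of $\partial_1\delta$.
\end{proof}

For $\varepsilon\in\R$, put
\[
\psi=\psi_0+\varepsilon\psi_1,\qquad g=V\psi+\varepsilon V'\psi_0\theta.
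\]
Let $\eta_R=\eta(\cdot/R)$, where $\eta$ is a radial nonincreasing cut-off function equal to $1$ near the origin.

\begin{lemma}\label{test}
Let $f=O(|x|^2)$ be smooth, with spherical means $\ell r^2/(2n)+o(r^2)$. Let $c=\lim_{r\to\infty}\psi_0/G\ge0$. Then
\begin{equation}\label{green}
\Delta f(0)+\mu f(0)-\varepsilon\nu\,\partial_1f(0)=c\ell+\lim_{R\to\infty}\int\eta_R\,(gf-\psi\Delta^2f).
\end{equation}
Moreover, $\mu=p\beta_*$, $\nu=2\alpha_*\beta_*/n$, and
\begin{equation}\label{moments}
(q+1)\int\psi_0U^{-q}=(p+1)\beta_*,\qquad\int\psi_0|V'|U'=\frac{2\alpha_*\beta_*^2}n.
\end{equation}
In particular, $\alpha_*>0$.
\end{lemma}

\begin{proof}
Let $\psi_{(R)}=R^{n-2}\psi(R\,\cdot)$. Integration by parts shows that the left-hand side of \eqref{green} equals
\[
\int\eta_R\,(gf-\psi\Delta^2f)+\int R^{-2}f(Rx)\,[\Delta^2,\eta]\psi_{(R)}\,dx.
\]
We have $|\psi|\le CG$ and $|g|\le CV\psi_0$, and $r^4V$ is bounded. So the functions $\psi_{(R)}$ are precompact in $C^3_{\rm loc}(\R^n\setminus\{0\})$. Their limits are biharmonic, because $\int|x|^2|g|<\infty$.

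The radial part of any limit is $cG$. The remaining part is $\theta$ times a combination of $r^3$, $r$, $r^{3-n}$, and $r^{1-n}$. It is bounded by $CG$ on $(0,\infty)$, so it vanishes. Since $\int|x|^2[\Delta^2,\eta]G=2n$, the last integral tends to $c\ell$. This proves \eqref{green}.

We apply \eqref{green} to four functions, each of which is $o(r^2)$ by Lemma \ref{radial}. First take $\varepsilon=0$. The function $f=2U-(p+1)rU'$ solves $\Delta^2f=Vf$ and gives $\mu=p\beta_*$. The choice $f=U$ gives the first identity in \eqref{moments}. The choice $f=v$, for which $\Delta^2v=Vv+V'U'$, gives $\int\psi_0|V'|U'=p\beta_*^2-1$. By \eqref{alphastar}, this is the second identity. Finally, take $\varepsilon=1$ and $f=\partial_1U$, which solves $\Delta^2f=Vf$. This gives $\nu\beta_*=\int\psi_0|V'|U'$.
\end{proof}

Put $\Gamma=\max\{1,M/D\}$. From the definitions,
\begin{equation}\label{Gamma}
\frac MD=\gamma(p)\,\frac{n^2}{n^2-1}\Big(1-\frac{2\alpha_*}{np}\Big),\qquad\gamma(p)=\frac{2.6\,p(2p+1)}{(p+1)^{5/2}}.
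\end{equation}
The function $\gamma$ increases up to the positive root of $2p^2-5p-2$, and decreases afterwards. One finds $\gamma\le1.71$ for all $p$, and $\gamma\le1.63$ for $p\ge5$. In particular, $\Gamma\le2$.

\begin{proposition}\label{small}
Let $u$ be a solution and let $\xi>0$. At any point where
\[
\kappa^2:=\xi^2\Gamma^2\,\frac{n(q+1)^2}{2\alpha_*^2\beta_*}\,t<1,
\]
we have
\[
\Delta u\ge\beta_*B+\Big(2\xi-\frac{\xi^2\Lambda}{\alpha_*}\Big)A,\qquad\text{where }\Lambda=1+\frac3{n+2}\,\frac{\kappa^2}{1-\kappa^2}.
\]
\end{proposition}

\begin{proof}
We may assume that the point is the origin, that $u(0)=1$, and that $\nabla u(0)=\sqrt t\,e_1$. Take $\varepsilon=\xi n\sqrt t/(\alpha_*\beta_*)$, so that $\kappa=\varepsilon\max\{M,D\}$. Let $a=\varphi/\psi_0\in[0,M]$ and $d=|V'|/V\in[0,D]$. Then $\psi=\psi_0X$ and $g=V\psi_0Y$, where
\[
X=1+\varepsilon a\theta>0,\qquad Y=1+\varepsilon(a-d)\theta>0.
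\]
By Lemma \ref{parab}, formula \eqref{green} applies to $u$ with $\ell\ge0$. Put $\vartheta=1/(q+1)$. The weighted arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\Delta u(0)+p\beta_*-2\xi t\ge\int(\psi u^{-q}+gu)\ge(q+1)\int\psi_0U^{-q}X^\vartheta Y^{1-\vartheta}.
\end{equation}

Let $\pi$ be the probability measure on $(0,1)$ with density proportional to $s^{\vartheta-1}(1-s)^{-\vartheta}$. Then $\int s\,d\pi=\vartheta$ and $\int s(1-s)\,d\pi=\vartheta(1-\vartheta)/2$. Euler's integral gives
\[
X^\vartheta Y^{1-\vartheta}=\int\frac{XY\,d\pi(s)}{(1-s)X+sY}=\vartheta X+(1-\vartheta)Y-\int\frac{s(1-s)\,\varepsilon^2d^2\theta^2}{1+\varepsilon(a-sd)\theta}\,d\pi(s).
\]
We average this over the sphere of radius $r$. The means of $X$ and $Y$ equal $1$. Since $\varepsilon|a-sd|\le\kappa$, pairing $\theta$ with $-\theta$ shows that the mean of $\theta^2/(1+\varepsilon(a-sd)\theta)$ is at most that of $\theta^2+\kappa^2\theta^4/(1-\kappa^2)$. The latter mean is $\Lambda/n$.

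Finally, $(q+1)\vartheta(1-\vartheta)U^{-q}d^2=|V'|U'$. By \eqref{moments}, the right-hand side of \eqref{amgm} is at least
\[
(p+1)\beta_*-\frac{\varepsilon^2\Lambda}{2n}\cdot\frac{2\alpha_*\beta_*^2}n=(p+1)\beta_*-\frac{\xi^2\Lambda}{\alpha_*}\,t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}{\rm(iii)}]
Evaluating \eqref{ineq} for $U$ at the origin shows that $\beta\le\beta_*$ is necessary. Conversely, where $t\ge4\beta_*$, inequality \eqref{Wpos} gives $\Delta u\ge\beta_*B+A/4$. Choose $\xi\le\alpha_*/2$ so small that $\kappa^2\le1/2$ whenever $t\le4\beta_*$. At such points $\Lambda\le2$, and Proposition \ref{small} gives $\Delta u\ge\beta_*B+\xi A$. Hence $(\min\{\xi,1/4\},\beta_*)$ is admissible.
\end{proof}

\section{The sharp inequality: Proof of Theorem \ref{main}}\label{s6}

By Theorem \ref{all}, every admissible pair lies in $[0,1/2]\times[0,\beta_*]$. So it remains to decide when \eqref{sharp} holds.

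\medskip\noindent\textbf{Step 1}. \textit{Cases {\rm(a)} and {\rm(b)}.} Apply Lemma \ref{identity} with $\phi=\beta_*+t/2$, so that $w=\beta_*B-W\le\beta_*B$. We have $\|K\|^2\ge(\beta_*-w/B)^2/n$ and $J(1/2)=q(q-3)/4$. Together with \eqref{alphastar}, this gives
\begin{equation}\label{linear}
u\Delta w+\nabla u\cdot\nabla w\ge\Big(\frac A2+\Big(p-\frac2n\Big)\beta_*B\Big)w+\frac{q(q-3)}4\,\beta_*B^2(t-t_0),
\end{equation}
where
\[
t_0=\frac{4(2\alpha_*-1)\beta_*}{nq(q-3)}.
\]
We claim that $w\le0$ wherever $t\le t_0$. Granting this, the last term of \eqref{linear} is positive in $\{w>0\}$. Lemma \ref{mp} then gives $w\le0$ everywhere, which is \eqref{sharp}.

To prove the claim, put $y=1/(2\alpha_*)$ and use Proposition \ref{small} with $\xi=3/10$. For $t\le t_0$,
\[
\kappa^2\le0.09\,\Gamma^2\,\frac{8(q+1)^2}{q(q-3)}\,y(1-y),\qquad2\xi-\frac{\xi^2\Lambda}{\alpha_*}=0.6-0.18\,y\Lambda.
\]
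So it suffices to check that $\kappa<1$ and $y\Lambda\le5/9$. The factor $8(q+1)^2/(q(q-3))$ decreases in $q$. It equals $128/7$ at $q=7$ and $144/11$ at $q=11$. Lemma \ref{alpha}(i)--(ii) and \eqref{Gamma} give the following upper bounds:
\[
\begin{array}{l|cccc}
&y&\Gamma&\kappa^2&\Lambda\\\hline
n=3,\ q\ge7&5/18&1.16&0.45&1.50\\
n=4,\ q\ge11&3/10&1.45&0.53&1.57\\
n\ge5,\ q\ge11&3/10&1.63&0.66&1.84
\end{array}
\]
In each row $y\Lambda\le0.552<5/9$. This proves \eqref{sharp} in cases (a) and (b).

\medskip\noindent\textbf{Step 2}. \textit{An improved lower bound in high dimensions.} In case (c) we may now assume that $3<q\le11$. Then $n\ge C_0/8$. By \eqref{J}, the number $\epsilon=\alpha_\infty-1/2$ satisfies
\begin{equation}\label{eps}
\frac{C_0}{6n}\le\epsilon\le\frac{11}8.
\end{equation}
Let $\varsigma\in(0,1/2)$ be an absolute constant, to be fixed in Step 3. We take $C_0$, and hence $n$, large in terms of $\varsigma$. The constants $C$ below are absolute and do not depend on $\varsigma$ or $C_0$.

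Fix $s_0>0$ and a smooth nonincreasing function $\chi$ on $[0,\infty)$ such that $\chi=1$ on $[0,s_0]$, $\chi=0$ on $[1,\infty)$, and $s|\chi'(s)|\le1/20$. Put
\[
\alpha_1=\alpha_\infty-\varsigma\epsilon,\qquad b_1^{-2}=p-\frac{2\alpha_1}{n+3}.
\]
For a small number $t_1>0$, to be chosen in terms of $\varsigma$, define $\phi$ by
\[
\phi(0)=b_1,\qquad\phi'(t)=\tfrac12+(\alpha_1-\tfrac12)\chi(t/t_1).
\]
We claim that every solution satisfies $\Delta u\ge B\phi(t)$.

We use the notation of Lemma \ref{identity}. By \eqref{Wpos}, $w\le B\sup(\phi-t/2)$, and this supremum is finite. Moreover,
\[
\tfrac12\le\alpha\le\alpha_1,\qquad b_1\le b\le b_1+(\alpha_1-\alpha)t,\qquad t|\phi''|\le\epsilon/20\le1/14.
\]
For $t\ge t_1$ we have $\alpha=1/2$ and $\phi''=0$. By Young's inequality, the last four terms of $\mathcal E$ therefore sum to at least
\[
2\alpha\big(\|K\|^2-\tfrac34|Ke|^2\big)-C\epsilon t^2\,\mathbf 1_{\{t\le t_1\}}.
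\]
In an orthonormal basis starting with $e$, the Cauchy--Schwarz inequality gives
\[
\|K\|^2-\tfrac34|Ke|^2\ge\tfrac14K_{11}^2+\sum_{i\ge2}K_{ii}^2\ge\frac{(\tr K)^2}{n+3}\ge\frac{b^2-2bw/B}{n+3}.
\]
In the last step we used $\tr K\ge b-w/B$. Next, the definition of $b_1$ and the bounds on $b$ give
\[
1-\Big(p-\frac{2\alpha}{n+3}\Big)b^2\ge-(\alpha_1-\alpha)\Big(2pbt+\frac{2b_1^2}{n+3}\Big).
\]
Since $J(\alpha)=(3p+1)(\varsigma\epsilon+\alpha_1-\alpha)$, we arrive at
\[
\mathcal E+\frac{4\alpha b}{n+3}\,\frac wB\ge(\alpha_1-\alpha)\Big((p+1)bt-\frac{2b_1^2}{n+3}\Big)+\epsilon t\Big((3p+1)\varsigma b-Ct\,\mathbf 1_{\{t\le t_1\}}\Big).
\]
The number $b_1$ lies between two absolute positive constants. So the second term on the right is nonnegative if $t_1$ is a small absolute multiple of $\varsigma$. The first term vanishes for $t\le s_0t_1$, and it is nonnegative for $t\ge s_0t_1$ when $n$ is large. Thus, by \eqref{key},
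\[
u\Delta w+2\alpha\nabla u\cdot\nabla w\ge\Big(\alpha A+\Big(p-\frac{4\alpha}{n+3}\Big)bB\Big)w.
\]
Lemma \ref{mp} now proves the claim. In particular,
\begin{equation}\label{improved}
W/B\ge b_1+\frac\epsilon2\min\{t,s_0t_1\}.
\end{equation}

\medskip\noindent\textbf{Step 3}. \textit{Case {\rm(c)}.} Applying \eqref{improved} to $U$ at the origin gives $\beta_*\ge b_1$, that is, $\alpha_*\ge n\alpha_1/(n+3)$. By \eqref{eps}, for large $C_0$,
\begin{equation}\label{lower}
2\alpha_*\ge1+\epsilon-\frac Cn\ge1+\frac3{n+2}.
\end{equation}
In the other direction, Lemma \ref{alpha}(iii) and \eqref{eps} give, for large $C_0$,
\[
\beta_*-b_1\le C\Big(\frac{\varsigma\epsilon}n+\frac1{n^2}\Big)\le\frac{C\varsigma\epsilon}n.
\]

Suppose that \eqref{sharp} fails at some point, so that $W/B<\beta_*$ there. By \eqref{improved}, $\min\{t,s_0t_1\}\le C\varsigma/n$. For large $n$ this means $t\le C\varsigma/n$. Take $\xi=1/2$ in Proposition \ref{small}. Then $\kappa^2\le C\varsigma$, and we fix $\varsigma$ so that $C\varsigma\le1/2$. By \eqref{lower},
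\[
\Lambda\le1+\frac3{n+2}\le2\alpha_*.
\]
The proposition then gives $\Delta u\ge\beta_*B+A/2$ at this point, a contradiction. This proves \eqref{sharp} in case (c).

\medskip\noindent\textbf{Step 4}. \textit{Failure for $q\le3-C_0/n$.} If $q<3/2$, then \eqref{sharp} fails by Theorem \ref{all}(ii). If $3/2\le q\le3-C_0/n$, then $n\ge2C_0/3$. For large $C_0$, Lemma \ref{alpha}(iii) and \eqref{J} give
\[
\alpha_*\le\frac12-\frac{C_0}{6n}+\frac Cn<\frac12.
\]
Near the origin,
\[
U=1+\frac{\beta_*}{2n}r^2+O(r^4),\qquad\Delta U=\beta_*-\frac{r^2}{2n}+O(r^4).
\]
Using \eqref{alphastar}, we obtain
\[
\Delta U-\frac12\frac{|\nabla U|^2}U-\beta_*U^{-p}=\Big(\alpha_*-\frac12\Big)\frac{\beta_*^2}{n^2}\,r^2+O(r^4).
\]
This is negative for small $r>0$. So $U$ itself violates \eqref{sharp}, and the proof of Theorem \ref{main} is complete.\qed

\end{document}
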